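\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\MM}{\mathrm{MM}^{++}}
\newcommand{\Fin}{[\omega_1]^{<\omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\title{On cohesive ultrafilters and forcing axioms}
\author{Claude}
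\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the forcing axiom $\MM$ implies the existence of a uniform ultrafilter over $\omega_1$ which is not Tukey-top. This gives a negative answer to the question of Benhamou, Moore and Serafin whether PFA implies that all such ultrafilters are Tukey-top. Our ultrafilter is regular and can be taken to extend the club filter. Among any $\aleph_2$ of its members there are infinitely many whose intersection is again a member.
\end{abstract}

\maketitle

\section{Introduction}
The Tukey order compares directed sets by their cofinal structure: $P\leq_T Q$ if some map from $P$ to $Q$ sends unbounded sets to unbounded sets. An ultrafilter $U$ over $\kappa$, ordered by $\supseteq$, always satisfies $U\leq_T[2^\kappa]^{<\omega}$, and it is called \textit{Tukey-top} if the reverse reduction holds as well. Whether this happens is governed by a combinatorial property studied in \cite{Kanamori}.

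\begin{definition}[Kanamori]
An ultrafilter $U$ is \textit{$(\lambda,\tau)$-cohesive} if for every sequence $\la A_\xi\mid\xi<\lambda\ra$ of members of $U$ there is $Y\in[\lambda]^\tau$ with $\bigcap_{\xi\in Y}A_\xi\in U$.
\end{definition}

\begin{theorem}[Isbell \cite{Isbell}]\label{thm:Isbell}
An ultrafilter over $\kappa$ is Tukey-top if and only if it is not $(2^\kappa,\omega)$-cohesive. Every infinite cardinal carries such an ultrafilter.
\end{theorem}

The harder task is to find uniform ultrafilters which are not Tukey-top. Over $\omega$, Milovich \cite{Milovich} obtained one from $\diamondsuit$, and Dobrinen and Todorcevic \cite{DT} showed that every $p$-point is an example. In particular, examples exist under the Proper Forcing Axiom (PFA).

The case of $\omega_1$ was taken up by Benhamou, Moore and Serafin \cite{BMS}. They gave several models in which every uniform ultrafilter over $\omega_1$ is Tukey-top, and showed from large cardinals that this can fail. Their counterexamples come from the theory of nonregular ultrafilters, namely from a construction of Laver and from weakly normal ultrafilters. Recall that an ultrafilter over $\omega_1$ is \textit{regular} if it has $\aleph_1$ members such that any infinitely many of them have empty intersection. Forcing axioms rule out this source of examples.

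\begin{theorem}[Laver \cite{Laver}]\label{thm:Laver}
$\mathrm{MA}_{\omega_1}$ implies that all uniform ultrafilters over $\omega_1$ are regular.
\end{theorem}

Forcing axioms do provide a canonical ultrafilter over $\omega_1$, Todorcevic's ultrafilter $\mathcal{U}(T)$ derived from a coherent Aronszajn tree $T$. It is proved in \cite{BMS} that under PFA this ultrafilter is Tukey-top, although it is Rudin-Keisler minimal among the uniform ones. The following is left open there.

\begin{question}[Benhamou--Moore--Serafin {\cite[\S1]{BMS}}]\label{q:BMS}
Does PFA imply that every uniform ultrafilter over $\omega_1$ is Tukey-top?
\end{question}

Since PFA implies $2^{\aleph_1}=\aleph_2$, a counterexample has to be both regular and $(\omega_2,\omega)$-cohesive. We show that $\MM$, the strong form of Martin's Maximum from \cite{FMS}, proves that such ultrafilters exist.

\begin{theorem}\label{thm:main}
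Assume $\MM$. Let $\mathcal{A}$ be a family of at most $\aleph_1$ subsets of $\omega_1$ all of whose finite intersections are uncountable. Then $\mathcal{A}$ extends to a uniform $(\omega_2,\omega)$-cohesive ultrafilter $U$ over $\omega_1$. If the finite intersections are stationary, then $U$ can be chosen to extend the club filter.
\end{theorem}

The axiom $\MM$ implies PFA and is consistent relative to a supercompact cardinal \cite{FMS}. Hence the answer to Question \ref{q:BMS} is negative.

\begin{corollary}\label{cor:main}
$\MM$ implies that some uniform ultrafilter over $\omega_1$ is not Tukey-top. In particular, relative to a supercompact cardinal, the existence of such an ultrafilter is consistent with PFA.
\end{corollary}

The cardinal $\omega_2$ in Theorem \ref{thm:main} cannot be lowered, since no uniform ultrafilter over $\omega_1$ is $(\omega_1,\omega)$-cohesive \cite[Theorem 2.4]{Taylor}.

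Let us describe the proof. For a $p$-point over $\omega$ one argues that any uncountable family of its members contains a sequence converging in $2^\omega$ to a member, and that such a sequence has a bounded subsequence \cite{ST,DT}. The first step uses second countability, which fails for $2^{\omega_1}$. We replace convergence by a weaker notion, \textit{recurrence}, defined in terms of finitely supported measures. The ultrafilter is built in $\omega_2$ steps. At step $\delta$ we consider a sequence $\la A_\xi\mid\xi<\delta\ra$ of sets already in the filter, and try to exclude at once all the sets which could be its next term. If the sequence really continues to an $\omega_2$-sequence in the ultrafilter, this attempt must fail. From the failure we extract a property of finite chains of countable models, and this property allows a semiproper forcing to add a recurrent subsequence.

The paper is organized as follows:
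\begin{itemize}
\item In \S\ref{sec:schemes} we introduce the ideals which approximate the dual of the ultrafilter.
\item In \S\ref{sec:recurrent} we show that a recurrent sequence has a subsequence with positive intersection.
\item In \S\ref{sec:chains} we give a sufficient condition for an $\omega_2$-sequence to have a recurrent subsequence.
\item In \S\ref{sec:construction} we construct the ultrafilter and derive some consequences.
\end{itemize}

\subsection*{Notation \& conventions}
Clubs are subsets of $\omega_1$, and $\varepsilon,\eta$ range over positive rationals. The filter dual to an ideal $I$ is $I^*$. A \textit{filtration} of a set is a continuous $\subseteq$-increasing $\omega_1$-sequence of countable sets whose union is that set. An extension of a forcing condition is a stronger condition.

$\MM$ states that for every poset preserving stationary subsets of $\omega_1$, any $\aleph_1$ dense sets, and any $\aleph_1$ names for stationary subsets of $\omega_1$, there is a filter which meets the dense sets and interprets the names as stationary sets. It applies in particular to semiproper posets. We use it in the following standard form; see \cite[proof of Theorem 2.53]{Woodin} and \cite[\S2]{Viale}. Bars denote images under the transitive collapse.

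\begin{fact}\label{fact:MM}
Assume $\MM$. Let $\mathbb{P}$ preserve stationary subsets of $\omega_1$, let $x$ be a set, and let $\lambda$ be a sufficiently large regular cardinal. There are $M\prec H_\lambda$ of size $\aleph_1$ with $\omega_1\cup\{\mathbb{P},x\}\subseteq M$ and an $\bar M$-generic filter $G\subseteq\bar{\mathbb{P}}$ such that every subset of $\omega_1$ which is stationary in $\bar M[G]$ is stationary in $V$.
\end{fact}

We call $(M,G)$ a \textit{correct pair} for $\mathbb{P}$. Note that $\delta=M\cap\omega_2$ is an ordinal, that the collapse fixes each member of $M\cap H_{\omega_2}$, and that a function $F:\omega_2\to H_{\omega_2}$ in $M$ collapses to $F\restriction\delta$.

\section{Ideals generated by schemes}\label{sec:schemes}
The ideals in our construction need not be $\aleph_1$-generated. Each of them is nevertheless described by an object of size $\aleph_1$, with a club as a free parameter.

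\begin{definition}
A \textit{weight} is a finitely supported probability measure on $\omega_1$ with rational values. It is a weight \textit{on $B$} if its support is a subset of $B$.

A \textit{scheme} is a function $\Gamma$ which assigns to each $d\in\Fin$ a nonempty family $\Gamma(d)\subseteq\Fin$, closed under subsets, such that $d\subseteq d'$ implies $\Gamma(d')\subseteq\Gamma(d)$. For any $C\subseteq\omega_1$ and any weight $\mu$, let
$$\Gamma(C)=\bigcap_{d\in[C]^{<\omega}}\Gamma(d),\qquad \|\mu\|_{\Gamma,C}=\max\{\mu(t)\mid t\in\Gamma(C)\}.$$
A set $B\subseteq\omega_1$ is \textit{$\Gamma$-small} if there are a club $C$ and $\varepsilon$ such that $\|\mu\|_{\Gamma,C}\geq\varepsilon$ for every weight $\mu$ on $B$. We then call $(\Gamma,C,\varepsilon)$ a \textit{witness} for $B$.
\end{definition}

For example, if $C$ is a club and $[B]^{<\omega}\subseteq\Gamma(C)$, then $(\Gamma,C,1)$ is a witness for $B$. Unions and inclusions of schemes are understood pointwise. A witness remains a witness if we enlarge $\Gamma$, shrink $C$ or decrease $\varepsilon$.

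\begin{lemma}\label{lem:norm}
Let $\Gamma,\Delta$ be schemes, $C\subseteq\omega_1$, and $\mu$ a weight.
\begin{enumerate}
\item $\|\mu\|_{\Gamma,C}=\min\{\|\mu\|_{\Gamma,d}\mid d\in[C]^{<\omega}\}$.
\item $\|\mu\|_{\Gamma\cup\Delta,C}=\max(\|\mu\|_{\Gamma,C},\|\mu\|_{\Delta,C})$.
\item If $(\Gamma,C,\varepsilon)$ is a witness for $B$, then $\varepsilon\mu(B)\leq\|\mu\|_{\Gamma,C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only subsets of $\supp(\mu)$ matter in these norms. There are finitely many of them, so for all sufficiently large finite $d\subseteq C$, the families $\Gamma(d)$ and $\Gamma(C)$ contain the same ones. This gives (1), and reduces (2) to the trivial case of finite $C$. For (3), if $\mu(B)>0$, apply the definition of a witness to $\mu$ conditioned on $B$.
\end{proof}

\begin{definition}
A \textit{system} is a nonempty set $p$ of schemes which is closed under finite unions. Let
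$$I(p)=\{B\subseteq\omega_1\mid B\text{ is }\Gamma\text{-small for some }\Gamma\in p\}.$$
We say that $p$ is \textit{consistent} if $\omega_1\notin I(p)$. The system generated by $p\cup\{\Gamma\}$ is denoted by $p+\Gamma$. For $B\subseteq\omega_1$, let $\Delta_B$ be the scheme with constant value $[\omega_1\setminus B]^{<\omega}$.
\end{definition}

Clearly, the union of a chain of consistent systems is consistent.

\begin{lemma}\label{lem:ideal}
Let $p$ be a system.
\begin{enumerate}
\item $I(p)$ is closed under subsets and finite unions.
\item If $B\notin I(p)$, then $p+\Delta_B$ is consistent and $B\in I(p+\Delta_B)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Closure under subsets is clear. Any $B_0,B_1\in I(p)$ have a common witness $(\Gamma,C,\varepsilon)$ with $\Gamma\in p$. A weight on $B_0\cup B_1$ gives one of the two sets measure at least $1/2$. By Lemma \ref{lem:norm}(3), $(\Gamma,C,\varepsilon/2)$ is a witness for $B_0\cup B_1$.

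(2) The set $\omega_1\setminus B$ is $\Delta_B$-small. If $\mu$ is a weight on $B$, then $\|\mu\|_{\Gamma\cup\Delta_B,C}=\|\mu\|_{\Gamma,C}$ for all $\Gamma$ and $C$. Hence $B\notin I(p+\Delta_B)$.
\end{proof}

The norms are absolute between transitive models with the same $\omega_1$, so membership in $I(p)$ is upwards absolute between such models. For non-membership we need correctness. Say that $S\subseteq\Fin$ is \textit{stationary} if every club has a finite subset which belongs to $S$.

\begin{lemma}\label{lem:correct}
Let $(M,G)$ be a correct pair and let $W=\bar M[G]$.
\begin{enumerate}
\item If $S\subseteq\Fin$ is stationary in $W$, then it is stationary in $V$.
\item If $p,B\in W$ and $W\models B\notin I(p)$, then $B\notin I(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since the club filter of $W$ is countably complete in $W$, we may assume that $S\subseteq[\omega_1]^n$ for some $n$. The case $n=0$ is trivial. For $n>0$ let
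$$S_\alpha=\{d\in[\omega_1\setminus(\alpha+1)]^{n-1}\mid\{\alpha\}\cup d\in S\}.$$
A diagonal intersection shows, in $W$ as well as in $V$, that $S$ is stationary if and only if $S_\alpha$ is stationary for stationarily many $\alpha$. The assertion follows by induction on $n$.

(2) By Lemma \ref{lem:norm}(1), $B\notin I(p)$ if and only if for all $\Gamma\in p$ and all $\varepsilon$, the set of those $d$ such that $\|\mu\|_{\Gamma,d}<\varepsilon$ for some weight $\mu$ on $B$ is stationary. Now apply (1).
\end{proof}

\section{On recurrent sequences}\label{sec:recurrent}

\begin{definition}
A sequence $\la A_n\mid n<\omega\ra$ of subsets of $\omega_1$ is \textit{$\Gamma$-recurrent} if there are a club $C$ and $\varepsilon$ such that for every weight $\mu$,
$$\|\mu\|_{\Gamma,C}<\varepsilon\ \Longrightarrow\ \mu(A_n)\geq\varepsilon\text{ for infinitely many }n.$$
\end{definition}

\begin{proposition}\label{prop:intersection}
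Assume $\MM$. Let $p$ be a consistent system of size at most $\aleph_1$ and let $\Gamma\in p$. If $\la A_n\mid n<\omega\ra$ is a $\Gamma$-recurrent sequence of members of $I(p)^*$, then there is an infinite $Y\subseteq\omega$ such that $\bigcap_{n\in Y}A_n\notin I(p)$.
\end{proposition}
\begin{proof}
Let $C,\varepsilon$ witness recurrence. Let $K$ be the compact space of nonprincipal ultrafilters over $\omega$, and for $\alpha<\omega_1$ consider the clopen set
$$K_\alpha=\{D\in K\mid\{n\mid\alpha\in A_n\}\in D\}.$$
We start with a separation argument of the kind used by Kelley \cite{Kelley}.

\begin{claim}\label{claim:measure}
There is a Radon probability measure $m$ on $K$ such that for every weight $\mu$,
$$\sum_\alpha\mu(\{\alpha\})\,m(K_\alpha)\geq\varepsilon-\|\mu\|_{\Gamma,C}.$$
\end{claim}
\begin{proof}[Proof of claim]
For a real-valued function $\varphi$ on $\omega_1$, write $\mu(\varphi)$ for its integral. Let $\Phi_0$ be the set of all $\varphi\in[0,1]^{\omega_1}$ such that $\mu(\varphi)\leq\|\mu\|_{\Gamma,C}$ for every weight $\mu$. Let $\Phi_1$ be the set of all functions $\alpha\mapsto m(K_\alpha)$, where $m$ is a Radon probability measure on $K$. Both sets are nonempty, convex and compact in the product topology. Hence so is $\Phi=\Phi_0+\Phi_1$. It suffices to find $\varphi\in\Phi$ which is at least $\varepsilon$ everywhere.

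First, for each weight $\mu$ there is $\varphi\in\Phi$ with $\mu(\varphi)\geq\varepsilon$. If $\|\mu\|_{\Gamma,C}\geq\varepsilon$, this holds because $\Phi_0$ contains the indicator function of each $t\in\Gamma(C)$. Otherwise, by recurrence, some $t\subseteq\supp(\mu)$ with $\mu(t)\geq\varepsilon$ is contained in infinitely many $A_n$. Then we use the member of $\Phi_1$ given by a point mass in $\bigcap_{\alpha\in t}K_\alpha$.

Suppose that the required $\varphi$ does not exist. By compactness, there is a finite $u\subseteq\omega_1$ such that $\{\varphi\restriction u\mid\varphi\in\Phi\}$ is disjoint from $[\varepsilon,\infty)^u$. Choose a linear functional whose maximum on the first set is smaller than its infimum on the second. Its coefficients are nonnegative and not all zero. After normalizing, it is a probability measure $\mu$ on $u$ with $\max_{\varphi\in\Phi}\mu(\varphi)<\varepsilon$. A small perturbation makes $\mu$ rational, contradicting the previous paragraph.
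\end{proof}

Let $\mathbb{B}$ be the measure algebra of $(K,m)$. Let $\dot T$ be the $\mathbb{B}$-name for a subset of $\omega_1$ such that the Boolean value of $\alpha\in\dot T$ is the class of $K_\alpha$. It is forced that every finite subset of $\dot T$ is contained in infinitely many $A_n$.

\begin{claim}
Some condition of $\mathbb{B}$ forces $\dot T\notin I(p)$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose not. As $\mathbb{B}$ is ccc, every club of the extension contains a club of $V$. So there is a maximal antichain, each member of which forces some triple from $V$, with first coordinate in $p$, to be a witness for $\dot T$. Choose finitely many members whose join $w$ has measure greater than $1-\varepsilon/2$. Combining their triples, we get $(\Gamma',C',\eta)$ with $\Gamma\subseteq\Gamma'\in p$ and $C'\subseteq C$, which $w$ forces to be a witness for $\dot T$.

Let $\mu$ be any weight and put $a=\|\mu\|_{\Gamma',C'}\geq\|\mu\|_{\Gamma,C}$. By Lemma \ref{lem:norm}(3), $w$ forces $\mu(\dot T)\leq a/\eta$. Thus the function $D\mapsto\mu(\{\alpha\mid D\in K_\alpha\})$ is at most $a/\eta$ almost everywhere on $w$, and it is at most $1$ everywhere. Integrating and using Claim \ref{claim:measure}, we get
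$$\varepsilon-a\leq\frac a\eta+\frac\varepsilon2.$$
So $\|\mu\|_{\Gamma',C'}\geq\varepsilon\eta/(2+2\eta)$ for every weight $\mu$, contradicting the consistency of $p$.
\end{proof}

Force below such a condition and work in the extension $V_1$, where $T$ is the interpretation of $\dot T$. Let $\mathbb{S}$ consist of the pairs $(s,t)\in[\omega]^{<\omega}\times[T]^{<\omega}$ such that $t\subseteq A_n$ for all $n\in s$. A condition is extended by enlarging its coordinates. Finitely many conditions with the same $s$ have a common extension, so $\mathbb{S}$ is $\sigma$-centered. Let $Y$ and $Z$ be the unions of the first and of the second coordinates of a generic filter. Then $Z\subseteq\bigcap_{n\in Y}A_n$. Also $Y$ is infinite, because each finite subset of $T$ is contained in infinitely many $A_n$.

Let $\Gamma'\in p$, a club $C'\in V_1$, $\eta$ and $(s,t)\in\mathbb{S}$ be given. In $V_1$ each $A_n$ is still in $I(p)^*$, so $T\cap\bigcap_{n\in s}A_n\notin I(p)$. Choose a weight $\mu$ on this set with $\|\mu\|_{\Gamma',C'}<\eta$. Then $(s,t\cup\supp(\mu))$ extends $(s,t)$ and forces that $\mu$ is a weight on $Z$. Every club of the $\mathbb{S}$-extension contains a club of $V_1$, so by genericity $Z\notin I(p)$ holds there.

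We have found a ccc poset which adds an infinite $Y$ with $\bigcap_{n\in Y}A_n\notin I(p)$. Take a correct pair $(M,G)$ for it with $p,\la A_n\mid n<\omega\ra\in M$. Both parameters are in $H_{\omega_2}$, so they are fixed by the collapse. By Lemma \ref{lem:correct}(2), the set $Y$ found in $\bar M[G]$ is as required.
\end{proof}

\section{Chains of models and persistent sequences}\label{sec:chains}
Fix a regular cardinal $\theta>2^{\aleph_2}$. For a countable $N\prec H_\theta$, let $\hgt(N)=N\cap\omega_1$ and
$$X(N)=\{\xi<\omega_2\mid g(\xi)<\hgt(N)\text{ for every }g:\omega_2\to\omega_1\text{ in }N\}.$$
A \textit{chain} is a finite set $\cN$ of countable elementary submodels of $H_\theta$ which is linearly ordered by $\in$. It is a chain \textit{over $z$} if $z$ belongs to each of its members. Put
$$\hgt(\cN)=\{\hgt(N)\mid N\in\cN\},\qquad X(\cN)=\bigcap_{N\in\cN}X(N),$$
with the convention $X(\emptyset)=\omega_2$.

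\begin{definition}
A sequence $F:\omega_2\to P(\omega_1)$ is \textit{$\Gamma$-persistent} (with respect to $\theta$) if there are $z\in H_\theta$ and $\varepsilon$ such that for every chain $\cN$ over $z$ and every weight $\mu$ with $\|\mu\|_{\Gamma,\hgt(\cN)}<\varepsilon$, the set
$$\{\xi\in X(\cN)\mid\mu(F(\xi))\geq\varepsilon\}$$
is unbounded in $\omega_2$.
\end{definition}

\begin{proposition}\label{prop:subsequence}
Assume $\MM$. Suppose that $\omega_1$ is not $\Gamma$-small and that $F$ is $\Gamma$-persistent. Then there are $\xi_0<\xi_1<\dots$ in $\omega_2$ such that $\la F(\xi_n)\mid n<\omega\ra$ is $\Gamma$-recurrent.
\end{proposition}

We will add the ordinals $\xi_n$, together with the club which witnesses recurrence, by finite conditions. The poset combines Todorcevic's $\in$-chains of models \cite{Todorcevic} with Baumgartner's way of adding a club \cite{Baumgartner}. The models are allowed to grow as long as their heights stay fixed. Such growth is familiar from the connection between Namba forcing and Chang's Conjecture \cite[Chapter XII]{Shelah}; see also \cite{Velickovic} for side conditions in semiproper forcing.

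For $s\in[\omega_2]^{<\omega}$, let
$$N(s)=\{g(s)\mid g\in N\text{ is a function with domain }[\omega_2]^{<\omega}\}.$$
This is the least elementary submodel of $H_\theta$ which includes $N\cup\{s\}$. Indeed, witnesses for an existential formula can be chosen for all $s$ simultaneously by a function in $H_\theta$, so the Tarski--Vaught test applies. We use the same notation for submodels of $H_\lambda$, where $\lambda>\theta$ is regular.

\begin{lemma}\label{lem:hulls}
Let $N,N'\prec H_\theta$ be countable and let $s,s'\in[\omega_2]^{<\omega}$.
\begin{enumerate}
\item If $s$ is an initial segment of $s'$, then $N(s)(s')=N(s')$.
\item If $N\in N'$, then $N(s)\in N'(s)$.
\item If $s\in N$ and $\xi\in X(N)$, then $\hgt(N(s\cup\{\xi\}))=\hgt(N)$.
\item If $H_\theta\in N^*\prec H_\lambda$ and $N=N^*\cap H_\theta$, then $N^*(s)\cap H_\theta=N(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $s\in N(s')$. For (2), the function $u\mapsto N(u)$ belongs to $N'$. For (3), given $g\in N$, consider the function which sends $\zeta<\omega_2$ to $g(s\cup\{\zeta\})$ if this is a countable ordinal, and to $0$ otherwise. It belongs to $N$, so its value at $\xi$ is below $\hgt(N)$. For (4), if $g\in N^*$ and $g(s)\in H_\theta$, replace by $0$ all values of $g$ outside $H_\theta$. The resulting function is in $N^*\cap H_\theta$.
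\end{proof}

Fix $z$ and $\varepsilon$ witnessing that $F$ is $\Gamma$-persistent.

\begin{definition}
The poset $\mathbb{Q}$ consists of the triples $q=(s_q,\cN_q,J_q)$ such that:
\begin{enumerate}
\item $s_q\in[\omega_2]^{<\omega}$;
\item $\cN_q$ is a chain over $(z,s_q)$;
\item $J_q$ is a finite set of intervals $(\beta,\gamma]$ with $\beta<\gamma<\omega_1$, each disjoint from $\hgt(\cN_q)$.
\end{enumerate}
A condition $r$ extends $q$ if $s_q$ is an initial segment of $s_r$, $J_q\subseteq J_r$, and for each $N\in\cN_q$ we have $N(s_r)\in\cN_r$ and $\hgt(N(s_r))=\hgt(N)$.
\end{definition}

This relation is transitive by Lemma \ref{lem:hulls}(1). Note that $\mathbb{Q}\subseteq H_\theta$, and that $\hgt(\cN_q)\subseteq\hgt(\cN_r)$ whenever $r$ extends $q$.

\begin{lemma}\label{lem:semiproper}
$\mathbb{Q}$ is semiproper.
\end{lemma}
\begin{proof}
Let $\lambda$ be large and regular, and let $N^*\prec H_\lambda$ be countable with $\mathbb{Q},H_\theta,z\in N^*$. Put $N=N^*\cap H_\theta$ and $\nu=\hgt(N)$. Given $q\in\mathbb{Q}\cap N^*$, the triple $q^*=(s_q,\cN_q\cup\{N\},J_q)$ is a condition extending $q$. Let $\tau\in N^*$ be a name for a countable ordinal and let $r$ extend $q^*$. We find an extension of $r$ which forces $\tau<\nu$.

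Put $N_1=N(s_r)$ and $N_1^*=N^*(s_r)$. Then $N_1\in\cN_r$, $\hgt(N_1)=\nu$, and $N_1^*\cap H_\theta=N_1$ by Lemma \ref{lem:hulls}(4). Each interval of $J_r$ lies entirely below $\nu$ or entirely above it. Let $J^-$ be the set of those below. Then
$$r^-=(s_r,\cN_r\cap N_1,J^-)$$
is a condition which belongs to $N_1$. By elementarity, there is $r'\in N_1^*$ which extends $r^-$ and decides $\tau$. The value lies in $N_1^*\cap\omega_1=\nu$, and $r'\in N_1$. Consider
$$r''=(s_{r'},\ \cN_{r'}\cup(\cN_r\setminus N_1),\ J_{r'}\cup J_r).$$

The members of $\cN_r\setminus N_1$ are $N_1$ and the models above it. They all include $N_1$, so they contain $s_{r'}$ and each member of $\cN_{r'}$. Hence the second coordinate of $r''$ is a chain over $(z,s_{r'})$. All heights and intervals of $r'$ are below $\nu$, while the heights from $\cN_r\setminus N_1$ are at least $\nu$ and the intervals of $J_r\setminus J^-$ are above $\nu$. So $r''$ is a condition, and it clearly extends $r'$.

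Finally, $r''$ extends $r$. For a model in $\cN_r\cap N_1$ the requirement holds because $r'$ extends $r^-$. For $N'\in\cN_r\setminus N_1$ it holds because $N'(s_{r'})=N'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subsequence}]
Let $H\subseteq\mathbb{Q}$ be generic over $V$, and put
$$C=\bigcup_{q\in H}\hgt(\cN_q),\qquad Y=\bigcup_{q\in H}s_q.$$
The order type of $Y$ is at most $\omega$. The set $C$ is unbounded, since a model of arbitrarily large height can be put on top of any condition. If $\nu$ is a countable limit ordinal outside $\hgt(\cN_q)$, then some interval $(\beta,\nu]$ can be added to $J_q$. So $C$ is a club.

Suppose that $\mu$ is a weight with $\|\mu\|_{\Gamma,C}<\varepsilon$. By Lemma \ref{lem:norm}(1), there is $q\in H$ with $\|\mu\|_{\Gamma,\hgt(\cN_q)}<\varepsilon$. The same inequality holds for every extension $r$ of $q$. By persistence there is $\xi\in X(\cN_r)$, above all members of $s_r$, with $\mu(F(\xi))\geq\varepsilon$. Let $s=s_r\cup\{\xi\}$. By Lemma \ref{lem:hulls}(2) and (3),
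$$(s,\{N(s)\mid N\in\cN_r\},J_r)$$
is a condition extending $r$. By genericity, $\mu(F(\xi))\geq\varepsilon$ for infinitely many $\xi\in Y$.

By Lemma \ref{lem:semiproper} there is a correct pair $(M,G)$ for $\mathbb{Q}$ with $F,\Gamma\in M$. The collapse fixes $\Gamma$ and sends $F$ to an initial segment of $F$, and all weights belong to $\bar M$. So $\bar M[G]$ provides, in $V$, a club $C$ and a set $Y\subseteq\omega_2$ of order type at most $\omega$ such that every weight $\mu$ with $\|\mu\|_{\Gamma,C}<\varepsilon$ satisfies $\mu(F(\xi))\geq\varepsilon$ for infinitely many $\xi\in Y$. There is at least one such weight, as $\omega_1$ is not $\Gamma$-small. Hence $Y$ is infinite, and its increasing enumeration is as required.
\end{proof}

\section{The construction of the ultrafilter}\label{sec:construction}
Throughout this section we assume $\MM$. Since $2^{\aleph_1}=\aleph_2$, we may fix a bijection $e:\omega_2\to H_{\omega_2}$. Let $\cB$ be the set of all functions from $\omega_2$ to $H_{\omega_2}$, and let $\cG\subseteq\cB$ be the set of all functions from $\omega_2$ to $\omega_1$.

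\subsection{Sealed models}
At step $\delta$ of the construction we need to recognize the traces of the functions in a model $M$ with $M\cap\omega_2=\delta$, without having access to $M$. For a limit ordinal $\delta<\omega_2$, define
$$\cB^\delta=\{f\mid f\text{ is a function on }\delta\text{ and }f\restriction\gamma\in e''\delta\text{ for all }\gamma<\delta\},$$
and let $\cG^\delta=\{g\in\cB^\delta\mid\ran(g)\subseteq\omega_1\}$.

\begin{definition}
Let $\lambda$ be a large regular cardinal. A model $M\prec H_\lambda$ of size $\aleph_1$ is \textit{sealed at $\delta$} if $\omega_1\cup\{e\}\subseteq M$, $M\cap\omega_2=\delta$, and
$$\cB^\delta=\{F\restriction\delta\mid F\in\cB\cap M\}.$$
\end{definition}

The next lemma is a version of the construction of guessing models by Viale and Wei\ss{} \cite[Lemma 4.6]{VW}, which rests on an argument of Baumgartner \cite{Baumgartner}. We include the proof in the form that we need.

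\begin{lemma}\label{lem:seal}
There is a proper poset $\mathbb{R}$, collapsing $|\cB|$ to $\aleph_1$, such that whenever $(M,G)$ is a correct pair for $\mathbb{R}$ with $e\in M$, the model $M$ is sealed at $M\cap\omega_2$.
\end{lemma}
\begin{proof}
The poset $\mathbb{R}_0=\mathrm{Add}(\omega,1)*\mathrm{Coll}(\omega_1,|\cB|)$ is proper and has the $\omega_1$-approximation property: a subset of $V$ in the extension belongs to $V$ if its intersection with each countable set of $V$ does (see \cite[Theorem 4.7]{VW}). In particular, it adds no new function on $\omega_2^V$ all of whose proper initial segments are in $V$.

Work in the extension, with $\cB$ still denoting the ground model set. Fix a cofinal $L\subseteq\omega_2^V$ of order type $\omega_1$, and consider the tree
$$T=\{F\restriction\gamma\mid F\in\cB,\ \gamma\in L\}.$$
Its cofinal branches are exactly those given by members of $\cB$. Enumerate them without repetitions as $\la b_i\mid i<\omega_1\ra$. The set $b_i^*=b_i\setminus\bigcup_{j<i}b_j$ is a nonempty final segment of $b_i$, and these sets partition $T$. Let $u_i=\min(b_i^*)$ and $S=\{u_i\mid i<\omega_1\}$. No member of $S$ lies on $b_i$ above $u_i$, so $S$ has no uncountable chain. By \cite{BMR}, there is therefore a ccc poset which makes $S$ a countable union of antichains. Let $\mathbb{R}$ be $\mathbb{R}_0$ followed by this poset.

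Now let $(M,G)$ be as in the statement, let $\delta=M\cap\omega_2$, and let $T,b_i,u_i,S$ denote the objects computed in $\bar M[G]$. Since $e''\delta=M\cap H_{\omega_2}$, we have $F\restriction\delta\in\cB^\delta$ for each $F\in\cB\cap M$. For the same reason, each $f\in\cB^\delta$ determines a cofinal branch $b$ of $T$. The chain $b\cap S$ is countable, so there is $v\in b$ above all its members. Let $i$ be such that $v\in b_i^*$. If $w\in b$ is above $v$ and $w\in b_j^*$, then $u_j\in b\cap S$. Thus $u_j\subseteq v\subseteq w$, which gives $v\in b_j^*$ and $j=i$. Hence $b=b_i$, and $f=F\restriction\delta$ for some $F\in\cB\cap M$.
\end{proof}

Suppose that $M$ is sealed at $\delta$. By elementarity, each $f\in\cB^\delta$ has a unique extension $\hat f\in\cB\cap M$, and $\hat f\in\cG$ if and only if $f\in\cG^\delta$.

Call a countable set $\cX\subseteq\cG^\delta$ \textit{coded} if it is empty, or has an enumeration $\la g_n\mid n<\omega\ra$, possibly with repetitions, such that the function $\xi\mapsto\la g_n(\xi)\mid n<\omega\ra$ belongs to $\cB^\delta$. This definition does not mention $M$.

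\begin{lemma}\label{lem:coded}
Let $M$ be sealed at $\delta$ and let $\cX\subseteq\cG^\delta$ be countable. The following are equivalent:
\begin{enumerate}
\item $\cX$ is coded.
\item $\{\hat g\mid g\in\cX\}\in M$.
\item $\cX\in\bar M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\cX\neq\emptyset$. If $c\in\cB^\delta$ witnesses (1), then the values of $\hat c$ are $\omega$-sequences, and its coordinate functions are exactly the $\hat g$ for $g\in\cX$. This gives (2). Conversely, if (2) holds, then $M$ contains an enumeration of $\{\hat g\mid g\in\cX\}$, and restricting to $\delta$ gives (1). Clearly (2) implies (3). Finally, suppose that $\cX$ is the collapse of $\mathcal{Y}\in M$. Then $\mathcal{Y}\cap M=\{\hat g\mid g\in\cX\}$ is countable. As $\omega_1\subseteq M$, it follows that $\mathcal{Y}$ is countable and $\mathcal{Y}\subseteq M$, so (2) holds.
\end{proof}

\subsection{Excluding the next term of a sequence}
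Call a limit ordinal $\delta<\omega_2$ \textit{active} if $|\cB^\delta|\leq\aleph_1$. If some model is sealed at $\delta$, then $\delta$ is active. For each active $\delta$, fix a filtration $\la\cG^\delta_\nu\mid\nu<\omega_1\ra$ of $\cG^\delta$, and set
$$X^\delta_\nu=\begin{cases}\{\xi<\delta\mid g(\xi)<\nu\text{ for all }g\in\cG^\delta_\nu\}&\text{if }\cG^\delta_\nu\text{ is coded},\\ \delta&\text{otherwise}.\end{cases}$$

\begin{definition}
For an active $\delta$ and $f:\delta\to P(\omega_1)$, let $\Gamma_f$ be the following scheme. A finite set $t$ belongs to $\Gamma_f(d)$ if $t=\emptyset$ or the set
$$\{\xi<\delta\mid t\subseteq f(\xi)\text{ and }\xi\in X^\delta_\nu\text{ for all }\nu\in d\}$$
is unbounded in $\delta$.
\end{definition}

\begin{lemma}\label{lem:next}
Let $M$ be sealed at $\delta$, and let $F:\omega_2\to P(\omega_1)$ belong to $M$. Then $F(\delta)$ is $\Gamma_{F\restriction\delta}$-small.
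\end{lemma}
\begin{proof}
By continuity of the filtration, there is a club $C$ such that $\hat g(\delta)<\nu$ whenever $\nu\in C$ and $g\in\cG^\delta_\nu$. Let $d\subseteq C$ and $t\subseteq F(\delta)$ be finite. Let $d'$ be the set of those $\nu\in d$ for which $\cG^\delta_\nu$ is coded, and put
$$Z=\{\xi<\omega_2\mid t\subseteq F(\xi)\text{ and }\hat g(\xi)<\nu\text{ for all }\nu\in d',\ g\in\cG^\delta_\nu\}.$$
By Lemma \ref{lem:coded}, $Z\in M$. Since $\delta\in Z$, elementarity shows that $Z\cap\delta$ is unbounded in $\delta$. This says that $t\in\Gamma_{F\restriction\delta}(d)$. Hence $[F(\delta)]^{<\omega}\subseteq\Gamma_{F\restriction\delta}(C)$.
\end{proof}

\subsection{The recursion}
Let $p_0$ be any consistent system of size at most $\aleph_1$. Enumerate $P(\omega_1)$ as $\la B_\delta\mid\delta<\omega_2\ra$. List the $\omega$-sequences of subsets of $\omega_1$ as $\la A^\delta_n\mid n<\omega\ra$, for $\delta<\omega_2$, so that each appears cofinally often. We define an increasing sequence $\la p_\delta\mid\delta<\omega_2\ra$ of consistent systems of size at most $\aleph_1$, taking unions at limits. Given $p_\delta$, proceed in three steps.
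\begin{enumerate}
\item[(a)] Suppose that $\delta$ is active and that there is $f\in\cB^\delta$ such that $\ran(f)\subseteq I(p_\delta)^*$ and $p_\delta+\Gamma_f$ is consistent. Choose one such $f$ and let $p'_\delta=p_\delta+\Gamma_f$. Otherwise let $p'_\delta=p_\delta$.
\item[(b)] Suppose that there is an infinite $Y\subseteq\omega$ such that $B=\bigcap_{n\in Y}A^\delta_n$ is not in $I(p'_\delta)$. Choose one such $Y$ and let $p''_\delta=p'_\delta+\Delta_B$. Otherwise let $p''_\delta=p'_\delta$.
\item[(c)] Choose $B\in\{B_\delta,\omega_1\setminus B_\delta\}$ outside $I(p''_\delta)$, and let $p_{\delta+1}=p''_\delta+\Delta_B$.
\end{enumerate}
By Lemma \ref{lem:ideal}, the recursion can be carried out, $p=\bigcup_{\delta<\omega_2}p_\delta$ is consistent, and $U=I(p)^*$ is an ultrafilter over $\omega_1$.

Let $\mathbb{R}$ be as in Lemma \ref{lem:seal}. Take the cardinal $\theta$ of \S\ref{sec:chains} so large that $P(\mathbb{R})\in H_\theta$ and that the properness of $\mathbb{R}$ applies to every countable $N\prec H_\theta$ with $\mathbb{R}\in N$.

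\begin{proposition}\label{prop:persistent}
Every $F:\omega_2\to U$ is $\Gamma$-persistent for some $\Gamma\in p$.
\end{proposition}
\begin{proof}
Suppose that $F$ is a counterexample. Fix in $H_\theta$ an $\mathbb{R}$-name for a filtration $\la\cG_\nu\mid\nu<\omega_1\ra$ of the ground model set $\cG$. For $\Gamma\in p$ and $\varepsilon$, let $\dot S_{\Gamma,\varepsilon}$ name the set of all $d\in\Fin$ such that:
\begin{enumerate}
\item[(i)] $\cG_\nu\in V$ for all $\nu\in d$;
\item[(ii)] there is a weight $\mu$ with $\|\mu\|_{\Gamma,d}<\varepsilon$ for which the set
$$\{\xi<\omega_2^V\mid\mu(F(\xi))\geq\varepsilon\text{ and }g(\xi)<\nu\text{ for all }\nu\in d,\ g\in\cG_\nu\}$$
is bounded in $\omega_2^V$.
\end{enumerate}

\begin{claim}\label{claim:stationary}
$\mathbb{R}$ forces that $\dot S_{\Gamma,\varepsilon}$ is stationary.
\end{claim}
\begin{proof}[Proof of claim]
Let $r\in\mathbb{R}$ and let $\dot C\in H_\theta$ be a name for a club. Let $z$ be the tuple consisting of $\mathbb{R}$, $r$, $\dot C$ and the name of the filtration. As $F$ is not $\Gamma$-persistent, there are a chain $\cN$ over $z$ and a weight $\mu$ such that $\|\mu\|_{\Gamma,\hgt(\cN)}<\varepsilon$ and $\{\xi\in X(\cN)\mid\mu(F(\xi))\geq\varepsilon\}$ is bounded.

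There is an extension $r'$ of $r$ which is $(N,\mathbb{R})$-generic for all $N\in\cN$. To find it, go up the chain. At each model extend the current condition to a generic one, which by elementarity can be chosen in the next model, if there is one. For each $N\in\cN$, the condition $r'$ forces $\hgt(N)\in\dot C$ and
$$\cG_{\hgt(N)}=N[\dot G]\cap\cG=N\cap\cG.$$
Hence $r'$ forces that $\hgt(\cN)$ is a subset of $\dot C$ which belongs to $\dot S_{\Gamma,\varepsilon}$.
\end{proof}

Take a correct pair $(M,G)$ for $\mathbb{R}$ such that $M$ contains $e$, $F$, $U$, the sequence $\la p_\gamma\mid\gamma<\omega_2\ra$, the name of the filtration and the map $(\Gamma,\varepsilon)\mapsto\dot S_{\Gamma,\varepsilon}$. Then $M$ is sealed at $\delta=M\cap\omega_2$, and $p_\delta\subseteq M$. Let $f=F\restriction\delta\in\cB^\delta$. By elementarity, for each $\xi<\delta$ there is $\gamma<\delta$ with $F(\xi)\in I(p_\gamma)^*$. Thus $\ran(f)\subseteq I(p_\delta)^*$.

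\begin{claim}
$p_\delta+\Gamma_f$ is consistent.
\end{claim}
\begin{proof}[Proof of claim]
Let $\Gamma\in p_\delta$, a club $C$ and $\varepsilon$ be given. We need a weight $\mu$ with $\|\mu\|_{\Gamma\cup\Gamma_f,C}<\varepsilon$.

In $\bar M[G]$, the collapsed name is interpreted as a filtration $\la\bar\cG_\nu\mid\nu<\omega_1\ra$ of $\cG^\delta$. Any two filtrations of a set agree on a club, so there is a club $C'\subseteq C$ such that $\bar\cG_\nu=\cG^\delta_\nu$ for all $\nu\in C'$. By Claim \ref{claim:stationary} and Lemma \ref{lem:correct}(1), the interpretation of the collapse of $\dot S_{\Gamma,\varepsilon}$ is stationary in $V$. Pick a member $d\subseteq C'$ of it.

By (i), $\cG^\delta_\nu\in\bar M$ for all $\nu\in d$, so these sets are coded by Lemma \ref{lem:coded}. Therefore (ii) gives a weight $\mu$ with $\|\mu\|_{\Gamma,d}<\varepsilon$ such that
$$\{\xi<\delta\mid\mu(f(\xi))\geq\varepsilon\text{ and }\xi\in X^\delta_\nu\text{ for all }\nu\in d\}$$
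is bounded in $\delta$. By the definition of $\Gamma_f$, no $t$ with $\mu(t)\geq\varepsilon$ belongs to $\Gamma_f(d)$. Hence $\|\mu\|_{\Gamma\cup\Gamma_f,C}\leq\|\mu\|_{\Gamma\cup\Gamma_f,d}<\varepsilon$.
\end{proof}

So the hypothesis of step (a) held at $\delta$. Let $f'\in\cB^\delta$ be the function chosen there, which need not be $f$, and let $F'\in\cB\cap M$ be its extension. We have $F'(\xi)\in U$ for all $\xi\in M\cap\omega_2$, so by elementarity $\ran(F')\subseteq U$. In particular $F'(\delta)\in U$. On the other hand $\Gamma_{f'}\in p$, so $F'(\delta)\in I(p)$ by Lemma \ref{lem:next}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p_0$ be generated by the schemes $\Delta_A$, where $A\in\mathcal{A}$ or $A=\omega_1\setminus\beta$ for some $\beta<\omega_1$. Given finitely many such sets $A$, a point mass in their intersection has norm $0$ for each of the corresponding schemes. So $p_0$ is consistent.

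If the finite intersections from $\mathcal{A}$ are stationary, add to the generators the scheme $\Gamma_{\mathrm{cl}}(d)=[\omega_1\setminus d]^{<\omega}$. The complement of every club is $\Gamma_{\mathrm{cl}}$-small. The system is still consistent, since for any club $C$ the point mass can be placed in $C$.

Let $p$ and $U$ be obtained from $p_0$ by the recursion. Then $U$ is uniform and includes $\mathcal{A}$, and in the second case it extends the club filter.

Let $F:\omega_2\to U$. By Proposition \ref{prop:persistent}, $F$ is $\Gamma$-persistent for some $\Gamma\in p$. By Proposition \ref{prop:subsequence}, there are $\xi_0<\xi_1<\dots$ such that $\la F(\xi_n)\mid n<\omega\ra$ is $\Gamma$-recurrent. Choose $\delta<\omega_2$ such that $\Gamma\in p_\delta$ and, for all $n$, $A^\delta_n=F(\xi_n)\in I(p_\delta)^*$. Proposition \ref{prop:intersection}, applied to $p'_\delta$, shows that the hypothesis of step (b) held at $\delta$. Hence $\bigcap_{n\in Y}F(\xi_n)\in U$ for some infinite $Y$, and $U$ is $(\omega_2,\omega)$-cohesive.
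\end{proof}

\subsection{Consequences}
Corollary \ref{cor:main} follows from Theorems \ref{thm:main} and \ref{thm:Isbell}, since $2^{\aleph_1}=\aleph_2$. We can also locate $U$ with respect to two other directed sets.

\begin{corollary}
Assume $\MM$ and let $U$ be as in Theorem \ref{thm:main}. Then $U$ is regular, $U<_T\mathcal{U}(T)$ for every coherent Aronszajn tree $T$, and $(\omega^{\omega_1},\leq)\not\leq_T U$.
\end{corollary}
\begin{proof}
Regularity follows from Theorem \ref{thm:Laver}. By \cite{BMS}, under PFA both $\mathcal{U}(T)$ and $(\omega^{\omega_1},\leq)$ are Tukey equivalent to $[\omega_2]^{<\omega}$.
\end{proof}

By \cite[Theorem 3.1]{Benhamou}, an ultrafilter $U$ with ultrapower $j_U:V\to M_U$ is $(\lambda,\tau)$-cohesive exactly when each set of $M_U$ which covers $j_U''\lambda$ includes $j_U(Y)$ for some $Y\in[\lambda]^\tau$. Together with regularity, this gives the following contrast between $\omega_1$ and $\omega_2$.

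\begin{corollary}
Assume $\MM$. There is a uniform ultrafilter $U$ over $\omega_1$ such that $j_U''\omega_1$ is covered by a set which is finite in the sense of $M_U$, while every set of $M_U$ which covers $j_U''\omega_2$ includes $j_U(Y)$ for an infinite $Y\subseteq\omega_2$.
\end{corollary}

The proof goes beyond PFA in two ways. It applies the forcing axiom to the semiproper poset $\mathbb{Q}$, and it uses correctness about stationary sets in Propositions \ref{prop:intersection} and \ref{prop:persistent}. We do not know whether this is necessary.

\begin{question}
Is PFA consistent with the statement that every uniform ultrafilter over $\omega_1$ is Tukey-top?
\end{question}

\begin{question}
What is the consistency strength of the existence of a regular $(\omega_2,\omega)$-cohesive ultrafilter over $\omega_1$?
\end{question}

\end{document}
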